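\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Opt}{\mathrm{Opt}}

\begin{document}

\title{Online Bottleneck Transportation Against a Weak Adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the online bottleneck transportation problem, cars arrive one at a time in a metric space containing $m$ garages. Each car must be parked on arrival and can never be moved, and the cost is the longest distance that any car drives. With no extra capacity, the best possible competitive ratio is linear in $m$. In 2012, Anthony and Chung showed that three standard algorithms remain linear even when their capacities are doubled, and left open whether this is unavoidable. We show that it is not. We give a deterministic algorithm that is $O(\log\log m)$-competitive in every metric space with doubled capacities. More generally, with $1+\varepsilon$ times the capacity, $0<\varepsilon\le 1$, the algorithm is $O(\varepsilon^{-1}\log\log m)$-competitive, and no algorithm beats $\Omega(\min\{m,\varepsilon^{-1}\})$.
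\end{abstract}

\section{Introduction}

We first fix the model.

\paragraph{Online Bottleneck Transportation Problem Definition:}
A metric space $M=(X,d)$ contains $m$ garages, whose locations are known in advance. Garage $i$ has a positive integer capacity $c_i$. A sequence $I$ of at most $\sum_i c_i$ cars arrives, one car at a time, at arbitrary points of $X$. The cost of an assignment of cars to garages is the \emph{maximum} distance between a car and its garage. We write $\Opt(I)$ for the least cost of an assignment that puts at most $c_i$ cars in each garage $i$. For a parameter $\varepsilon>0$, the online algorithm is given $\hat c_i=\lceil(1+\varepsilon)c_i\rceil$ parking spaces in garage $i$. It must park each car in a vacant space before seeing the next car, and it may not move the car later. The algorithm is $\alpha$-competitive if its cost is always at most $\alpha\cdot\Opt(I)$.

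\subsection{The Story So Far}

When every $c_i$ equals one, this is the online bottleneck matching problem. It appeared in the early 1990's alongside the better known version that minimizes the total distance \cite{KP93,KMV94}. Without extra capacity, two facts were soon established:
\begin{itemize}
\item The Permutation algorithm is $(2m-1)$-competitive for the bottleneck objective, just as it is for total distance \cite{KP93}.
\item No deterministic algorithm has a ratio better than about $1.44m$ \cite{IS92}, which improved an earlier bound of $m+1$ \cite{KP93}.
\end{itemize}

For total distance, weakening the adversary removes the linear lower bound completely. Kalyanasundaram and Pruhs showed that the Balance algorithm is $O(1)$-competitive with doubled capacities \cite{KP00}. Anthony and Chung \cite{AC14} tried the same remedy for the bottleneck objective. They gave the algorithm two spaces at each garage and the adversary one, and analyzed Greedy, Permutation and Balance. All three have competitive ratios linear in $m$. This left the following question open.

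\begin{question}\cite{AC14}\label{q:main}
With two spaces per garage against the adversary's one, is the optimal competitive ratio for online bottleneck matching still $\Omega(m)$?
\end{question}

To our knowledge no sublinear ratio has been obtained since. Two difficulties stand in the way.

The first is that a single unlucky car determines the cost, so the algorithm can never let the spaces near a possible arrival run out. Even when $\Opt(I)$ is known, parking every car within that distance is an online load balancing problem, and it can require $\Omega(\log m)$ times the adversary's capacity \cite{ANR95}. With only a constant factor, the algorithm has to make up the difference by sending cars farther.

The second is that $\Opt(I)$ is not known. In load balancing one guesses the optimum, and starts afresh with a larger guess when the current one fails. Here the guess is a distance, and raising it does not bring back the spaces used under earlier guesses.

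\subsection{Our Contribution}

We answer Question \ref{q:main} in the negative. We give a deterministic algorithm whose competitive ratio, for every $\varepsilon>0$ and $m\ge4$, is
\[
O\left(1+\frac{\log\log m}{\log(1+\varepsilon)}\right).
\]
This is $O(\log\log m)$ in the setting of Question \ref{q:main}. It is constant if the capacities are multiplied by $\log^\delta m$ for a fixed $\delta>0$. The bound does not depend on the capacities or on the number of cars.

In Section \ref{sec:itin} we allow the algorithm to move cars that are already parked. This relaxation was used for matching on a line in \cite{ABNPS19}, and for transportation in \cite{AMPU26}, where it is called the itinerant car problem. We first give an algorithm $\mathcal A$ for sparse sequences, in which every set of cars has about $2\log m$ nearby spaces per car. It applies the exponential potential function of \cite{AAFPW97} to clusters of spaces.

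We then give an algorithm $\mathcal B$ for arbitrary sequences. It tries to make room for a new car by shifting parked cars along a short augmenting path. It is well known that spare capacity makes the search for such a path expand geometrically (see \cite{BHR19,KLS23}). By itself this leads to a ratio logarithmic in the total capacity. The main observation is that the search can be cut off after $O(\log\log m)$ steps. Some cars then fail to find a path, but these cars form a sparse sequence, and so $\mathcal A$ can park them in a small reserve of spaces.

In Section \ref{sec:real} we obtain an algorithm $\mathcal C$ that never moves a car. The conversion in \cite{AMPU26} gives the real algorithm the same garage occupancies as the itinerant one. We cannot do this, because $\mathcal B$ empties its reserve whenever its guess for the optimum grows. Instead, $\mathcal C$ keeps a nearby real vacancy for each vacancy of $\mathcal B$. Since $\mathcal B$ alternates between two reserves, the distance between the two vacancies is bounded by a geometric series. This takes care of the second difficulty.

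We finish with a simple $\Omega(\min\{m,1/\varepsilon\})$ lower bound. So for $1/m\le\varepsilon\le1$ our ratio is optimal to within a factor of $O(\log\log m)$. We do not know whether this last factor is necessary.

\subsection{Other Related Results}

Anthony and Chung also studied a model in which the algorithm may reject some cars \cite{AC16}. For total distance, Greedy is $O(1)$-competitive with tripled capacities \cite{AAP23}, and one extra space per garage is considered in \cite{CPU08}. Without extra capacity, the first $O(m)$-competitive deterministic algorithm for total distance with arbitrary capacities is due to Harada and Itoh \cite{HI25}. The bound was subsequently improved in \cite{AMPU26,SDR26,J26}.

A similar two-step pattern appears in distributed computing. The sinkless orientation algorithm of \cite{BKK23} forms clusters of radius $O(\log\log n)$ in order to reach logarithmic degree, and then applies a greedy rule. In our problem the growth does not come from a fixed graph. It is certified online by the failed searches.

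\section{Itinerant Cars}\label{sec:itin}

Sections \ref{sub:A} and \ref{sub:Aan} define and analyze algorithm $\mathcal A$, and Sections \ref{sub:B} and \ref{sub:Ban} do the same for algorithm $\mathcal B$. Throughout this section each car arrives at a garage, which we call its \emph{home}. Distances from a car are always measured from its home, wherever the car is currently parked.

The only property of the extra capacity that we use is $\hat c_i-c_i\ge\max\{1,\varepsilon c_i\}$. Merging garages at the same location preserves this property. So we assume that the locations are distinct and that $m\geq 2$, and we scale distances so that the two closest garages are at distance $2$. Logarithms are base two. For integers $j\ge0$, let
\[
\eta=\frac{\varepsilon}{5},\qquad
S=\lceil 2\log(2m)\rceil,\qquad
H=\left\lceil\frac{\log(S+1)}{\log(1+\eta)}\right\rceil,\qquad
\lambda_j=16^j,\qquad
\rho_j=13(2H+1)\lambda_j .
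\]

\subsection{Algorithm $\mathcal A$ for Sparse Sequences}\label{sub:A}

Algorithm $\mathcal A$ is given a set $Z$ of vacant spaces and a radius $\rho$. A sequence of cars is \textbf{sparse} for $(Z,\rho)$ if, for every set $F$ of its cars, at least $S|F|$ spaces of $Z$ are within distance $\rho$ of some car in $F$.

A garage is \textbf{rich} if at least $S$ spaces of $Z$ are within distance $\rho$ of it. Choose a maximal set of rich garages with pairwise distances greater than $2\rho$, and call them \textbf{hubs}. Assign every space of $Z$ that is within distance $\rho$ of a rich garage to a nearest hub. The spaces assigned to one hub form a \textbf{district}. Let $n_D$ be the number of spaces in district $D$.

\paragraph{Algorithm $\mathcal A$ Definition:}
Let $u_D$ be the number of cars sent to district $D$ so far, and give $D$ the weight $w_D=2^{Su_D/(2n_D)}$. A district is \emph{available} to a car if it has a space, vacant or not, within distance $\rho$ of the car. Each arriving car is sent to an available district that minimizes $w_D/n_D$, and parks in any vacant space of that district.

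\subsection{Analysis of Algorithm $\mathcal A$}\label{sub:Aan}

By maximality, every rich garage is within $2\rho$ of a hub. So every space in a district is within $3\rho$ of that district's hub. Also, a space within $\rho$ of one hub is more than $\rho$ from every other hub, and so belongs to the district of the first. This gives the following.

\begin{observation}\label{obs:district}
There are at most $m$ districts. Each has diameter at most $6\rho$ and contains at least $S$ spaces.
\end{observation}

\begin{lemma}\label{lem:A}
On a sequence that is sparse for $(Z,\rho)$, algorithm $\mathcal A$ parks every car in a vacant space of $Z$ within distance $7\rho$ of the car.
\end{lemma}

\begin{proof}
By sparsity and Hall's theorem, applied to $S$ copies of each car, there are pairwise disjoint sets $Z_r\subseteq Z$, one for each car $r$, where $Z_r$ consists of $S$ spaces within distance $\rho$ of $r$. In particular the home of $r$ is rich. So each $z\in Z_r$ lies in some district $D(z)$, and this district is available to $r$.

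Run the rule for choosing districts on the whole sequence, ignoring whether the chosen district has a vacancy. Let $D_r$ be the district chosen for $r$. Let $w^r_D$ be the weight of $D$ just before $r$ arrives, and let $w^*_D$ be its final weight. All weights start at one, so
\begin{align}
\sum_D w^*_D-m&\le\sum_r w^r_{D_r}\left(2^{S/(2n_{D_r})}-1\right)\label{eq:a1}\\
&\le\sum_r\frac S2\cdot\frac{w^r_{D_r}}{n_{D_r}}\label{eq:a2}\\
&\le\frac12\sum_r\sum_{z\in Z_r}\frac{w^*_{D(z)}}{n_{D(z)}}\label{eq:a3}\\
&\le\frac12\sum_D w^*_D.\label{eq:a4}
\end{align}
Line \eqref{eq:a1} adds up the increases in weight over the at most $m$ districts. Line \eqref{eq:a2} uses $n_D\ge S$ and the inequality $2^x-1\le x$ for $0\le x\le1$. Line \eqref{eq:a3} holds because $D_r$ was at least as good a choice as each $D(z)$ with $z\in Z_r$, and weights never decrease. Line \eqref{eq:a4} holds because the sets $Z_r$ are disjoint and $D$ has $n_D$ spaces.

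Hence $w^*_D\le2m\le2^{S/2}$ for every $D$, which means that $u_D\le n_D$ at the end. So no car is ever sent to a district with no vacancy. The distance bound follows from the definition of availability and Observation \ref{obs:district}.
\end{proof}

\subsection{Algorithm $\mathcal B$ for Arbitrary Sequences}\label{sub:B}

Algorithm $\mathcal B$ runs in phases $j=0,1,2,\dots$, and in phase $j$ its guess for the optimum is $\lambda_j$. It needs to split the extra spaces three ways, but a garage may have only one extra space. So we first group the garages.

For each $j$ we define a partition $\mathcal P_j$ of the garages into \textbf{lots}. The lots of $\mathcal P_0$ are the single garages. For $j\geq1$, form a graph on the lots of $\mathcal P_{j-1}$, joining two lots if they contain garages within distance $\lambda_j$ of each other. Choose a maximal family of disjoint triples of vertices, each of which induces a connected subgraph. After these triples are deleted, every remaining component has at most two vertices. Attach each remaining component to an adjacent triple if there is one, and otherwise leave it as a group by itself. The union of the lots in each group is a lot of $\mathcal P_j$. A lot of $\mathcal P_j$ is \textbf{isolated} if its distance to every garage outside it exceeds $\lambda_j$.

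\begin{lemma}\label{lem:lots}
Every lot of $\mathcal P_j$ has diameter at most $12\lambda_j$, and either is isolated or contains at least three garages.
\end{lemma}

\begin{proof}
For $j=0$ every lot is a single garage, and is isolated because $\lambda_0<2$. For $j\ge1$, any two vertices in the same group are joined by a path with at most $2+3+2=7$ vertices. By induction the diameter is at most $7\cdot12\lambda_{j-1}+6\lambda_j\le12\lambda_j$. A group that contains no triple is a whole component of the graph, so its lot is isolated.
\end{proof}

For a lot $L$, let $c(L)=\sum_{i\in L}c_i$ and $e(L)=\sum_{i\in L}(\hat c_i-c_i)$, and let $b(L)=\lfloor e(L)/3\rfloor$. At the start of phase $j$ we color some uncolored spaces so that every lot $L\in\mathcal P_j$ has exactly
\[
c(L)+b(L)\ \text{ white spaces},\qquad b(L)\ \text{ red spaces},\qquad b(L)\ \text{ blue spaces}.
\]
No space ever has to be recolored. Indeed $c(L)+3b(L)$ is at most the number of spaces in $L$, and $b(L)$ is at least the sum of the values of $b$ on the lots of $\mathcal P_{j-1}$ inside $L$. If $L$ is not isolated then $e(L)\ge3$ by Lemma \ref{lem:lots}, and so
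\begin{equation}\label{eq:quota}
b(L)\ge e(L)/5\ge\eta\, c(L).
\end{equation}
The \textbf{reserve} $R_j$ of phase $j$ is the set of red spaces if $j$ is even, and the set of blue spaces if $j$ is odd.

In phase $j$, the \textbf{options} of a car are the lots of $\mathcal P_j$ that contain a garage within distance $\lambda_j$ of the car. There is an \textbf{arc} from lot $L$ to lot $L'$ if some car parked in a white space of $L$ has $L'$ as an option. The \textbf{height} $h(L)$ is the number of arcs on a shortest path from $L$ to a lot with a vacant white space, and is $\infty$ if there is no such path.

\paragraph{Algorithm $\mathcal B$ Definition:}
To \emph{insert} a car $r$ in phase $j$, let $L_0$ be an option of $r$ of minimum height, and let $\ell=h(L_0)$.
\begin{itemize}
\item If $\ell<H$, take a shortest path $L_0,L_1,\dots,L_\ell$ to a lot with a vacant white space. For each arc $(L_{i-1},L_i)$, pick a car responsible for that arc and move it from its white space in $L_{i-1}$ to a white space in $L_i$. Then park $r$ in a white space of $L_0$. The net effect is that one more white space, located in $L_\ell$, is occupied.
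\item If $\ell\ge H$, then $r$ \emph{overflows}. It is parked by a copy of algorithm $\mathcal A$ that was started at the beginning of the phase with $Z=R_j$ and $\rho=\rho_j$.
\end{itemize}
The algorithm begins in phase $0$. When a new car arrives, $\mathcal B$ advances one phase at a time until the optimal cost of all cars so far, including the new one, is at most the current $\lambda_j$. It then inserts the new car. Each phase $j\ge1$ begins as follows. After the new spaces are colored, every car that overflowed in phase $j-1$ is \emph{reparked}, one car at a time. That is, the car leaves its space in $R_{j-1}$ and is inserted again.

\subsection{Analysis of Algorithm $\mathcal B$}\label{sub:Ban}

Our goal is Lemma \ref{lem:sparse}, which says that the cars that overflow in one phase form a sparse sequence. Whether a car overflows does not depend on where $\mathcal A$ has parked earlier cars. So we may reason about the white spaces before knowing that $\mathcal A$ succeeds.

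\begin{observation}\label{obs:B}
The following hold throughout phase $j$.
\begin{enumerate}
\item[(a)] The cars inserted so far have an assignment that respects the capacities $c_i$ and sends every car to a garage in one of its options.
\item[(b)] Every car in a white space is parked in one of its options.
\item[(c)] Every garage in an option of a car is within distance $13\lambda_j$ of that car. Hence if $L$ is an option of $r$, and $L'$ is reachable from $L$ by at most $i$ arcs, then every garage of $L'$ is within distance $13(2i+1)\lambda_j$ of $r$.
\end{enumerate}
\end{observation}

Part (a) holds because the optimal cost of these cars is at most $\lambda_j$. Part (b) holds because cars only enter white spaces in their options, and both the lots and the guess grow from one phase to the next. Part (c) follows from Lemma \ref{lem:lots} and part (b).

The next lemma is the usual monotonicity property of shortest augmenting paths.

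\begin{lemma}\label{lem:height}
Within a phase, the height of a lot never decreases.
\end{lemma}

\begin{proof}
Heights can change only when a car $r$ is inserted along a path $L_0,\dots,L_\ell$. Let $h$ denote the heights before this insertion. We claim that every arc $(L,L')$ present afterwards satisfies $h(L)\le h(L')+1$.

An arc due to a car that did not move was present before, so it satisfies the claim. Car $r$ is now in $L_0$, and all of its options $L'$ have $h(L')\ge h(L_0)$. For the car that moved from $L_{i-1}$ to $L_i$, every option $L'$ was the head of an arc from $L_{i-1}$, and so $h(L')\ge h(L_{i-1})-1=h(L_i)$. This proves the claim.

Every lot that has a vacant white space afterwards also had one before, and so has $h=0$. Therefore any path from $L$ to such a lot still has at least $h(L)$ arcs.
\end{proof}

\begin{lemma}\label{lem:isolated}
An isolated lot has no incoming arc from another lot, and is not an option of any car that overflows in the current phase.
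\end{lemma}

\begin{proof}
Let $L$ be isolated. The only cars with option $L$ are those whose home is in $L$, and they have no other option. By Observation \ref{obs:B}(b), such a car can occupy a white space only in $L$, and no other car can occupy a white space in $L$. This proves the first claim. By Observation \ref{obs:B}(a) there are at most $c(L)$ such cars, while $L$ has at least $c(L)$ white spaces. So $h(L)=0$ whenever one of them is inserted.
\end{proof}

\begin{lemma}\label{lem:sparse}
The cars that overflow in phase $j$ form a sequence that is sparse for $(R_j,\rho_j)$.
\end{lemma}

\begin{proof}
Let $F$ be a nonempty set of such cars, and consider the moment just after the last of them overflows. Let $A_i$ be the set of lots reachable by at most $i$ arcs from an option of a car in $F$, and write $c(A_i)=\sum_{L\in A_i}c(L)$. By Lemma \ref{lem:isolated} no lot of $A_i$ is isolated, so inequality \eqref{eq:quota} applies to all of them.

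The options of a car in $F$ had height at least $H$ when that car overflowed, and by Lemma \ref{lem:height} they still do. So every lot of $A_i$ has height at least $H-i$. In particular, for $i<H$ all white spaces in $A_i$ are occupied. By \eqref{eq:quota} they hold at least $(1+\eta)c(A_i)$ cars, none of which is in $F$. All options of these cars, and all options of the cars in $F$, lie in $A_{i+1}$. Observation \ref{obs:B}(a) therefore gives
\begin{equation}\label{eq:grow}
c(A_0)\ge|F|,\qquad c(A_{i+1})\ge|F|+(1+\eta)\,c(A_i)\quad\text{for }0\le i<H.
\end{equation}
The number of spaces of $R_j$ in the lots of $A_H$ is then
\begin{align}
\sum_{L\in A_H}b(L)&\ge\eta\, c(A_H)\label{eq:s1}\\
&\ge\eta\,|F|\sum_{i=0}^{H}(1+\eta)^i\label{eq:s2}\\
&=\left((1+\eta)^{H+1}-1\right)|F|\notag\\
&\ge S|F|.\label{eq:s3}
\end{align}
Line \eqref{eq:s1} is inequality \eqref{eq:quota}. Line \eqref{eq:s2} comes from unrolling \eqref{eq:grow}, and line \eqref{eq:s3} from the choice of $H$. By Observation \ref{obs:B}(c), each of these spaces is within distance $\rho_j$ of a car in $F$.
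\end{proof}

\begin{theorem}\label{thm:B}
Algorithm $\mathcal B$ parks every car. Each insertion of a car $r$ in phase $j$ adds exactly one space to the set of occupied spaces. This space is white or lies in $R_j$, and it is within distance $7\rho_j$ of $r$. In phase $0$ it is in the home of $r$.
\end{theorem}

\begin{proof}
If $r$ does not overflow, the new space is a white space of $L_\ell$ with $\ell<H$. It is within distance $\rho_j$ of $r$ by Observation \ref{obs:B}(c).

Suppose instead that $r$ overflows. The reserve $R_j$ is vacant at the start of phase $j$, because any car that entered a space of this color in phase $j-2$ was reparked at the start of phase $j-1$. So Lemmas \ref{lem:A} and \ref{lem:sparse} show that $\mathcal A$ parks $r$ in a vacant space of $R_j$ within distance $7\rho_j$.

In phase $0$ every lot is a single isolated garage. By Lemma \ref{lem:isolated} no car overflows, and each car parks at home.
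\end{proof}

\section{Online Bottleneck Transportation Problem}\label{sec:real}

We now return to the original problem, where cars arrive anywhere in $X$ and cannot be moved. As in \cite{MNP06,HI25}, we take the home of a car to be a garage nearest to its arrival point. Let $J$ be the sequence obtained from $I$ by moving every car to its home. Each car moves by at most $\Opt(I)$, so $\Opt(J)\le2\Opt(I)$.

\paragraph{Algorithm $\mathcal C$ Definition:}
Algorithm $\mathcal C$ simulates $\mathcal B$ on $J$. It maintains a bijection $\pi$ from the spaces that are vacant in $\mathcal B$ to the spaces that are really vacant. Initially $\pi$ is the identity.
\begin{itemize}
\item Suppose $\mathcal B$ inserts a newly arrived car, and space $v$ becomes occupied. Then $\mathcal C$ parks the new car in $\pi(v)$, and removes $v$ from the domain of $\pi$.
\item Suppose $\mathcal B$ reparks a car, so that space $u$ becomes vacant and space $v$ becomes occupied. Then $\mathcal C$ sets $\pi(u)=\pi(v)$, and removes $v$ from the domain of $\pi$. No real car moves.
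\end{itemize}
Both updates keep $\pi$ a bijection between the two sets of vacant spaces. So $\mathcal C$ always parks the new car in a vacant space. For the next lemma, let $\rho_{-1}=0$.

\begin{lemma}\label{lem:drift}
Throughout phase $j$, every space $v$ that is vacant in $\mathcal B$ satisfies $d(v,\pi(v))\le8\rho_j$. If $v$ is white or lies in $R_j$, then $d(v,\pi(v))\le8\rho_{j-1}$.
\end{lemma}

\begin{proof}
We use induction on $j$. In phase $0$ nothing is reparked, so $\pi$ is the identity on its domain. At the start of phase $j\ge1$, all of these distances are at most $8\rho_{j-1}$. During the phase, $\pi$ receives new values only on spaces of $R_{j-1}$. Those spaces are not white and are not in $R_j$, which proves the second claim.

For the first claim, suppose that reparking car $r$ vacates $u\in R_{j-1}$ and occupies $v$. By Theorem \ref{thm:B}, space $u$ is within $7\rho_{j-1}$ of the home of $r$. By the same theorem, space $v$ is within $7\rho_j$ of that home, and is white or lies in $R_j$. So the second claim applies to $v$, and the new value of $\pi(u)$ satisfies
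\[
d(u,\pi(u))\le7\rho_{j-1}+7\rho_j+8\rho_{j-1}=\left(7+\tfrac{15}{16}\right)\rho_j\le8\rho_j. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$, algorithm $\mathcal C$ is $\left(1+3328(2H+1)\right)$-competitive for the online bottleneck transportation problem. For $m\ge4$ this ratio is
\[
O\left(1+\frac{\log\log m}{\log(1+\varepsilon)}\right).
\]
\end{theorem}

\begin{proof}
Consider a car that arrives at $x$, has home $g$, and is first inserted by $\mathcal B$ in phase $j$. Let $v$ be the space that this insertion occupies. If $j=0$, then $\pi(v)=v$ lies in $g$, and the car drives at most $\Opt(I)$. If $j\ge1$, then
\begin{align}
d(x,\pi(v))&\le d(x,g)+d(g,v)+d(v,\pi(v))\notag\\
&\le\Opt(I)+7\rho_j+8\rho_{j-1}\label{eq:c1}\\
&\le\Opt(I)+104(2H+1)\lambda_j\label{eq:c2}\\
&\le\left(1+3328(2H+1)\right)\Opt(I).\label{eq:c3}
\end{align}
Line \eqref{eq:c1} combines the choice of $g$, Theorem \ref{thm:B} and Lemma \ref{lem:drift}. Line \eqref{eq:c2} uses $8\rho_{j-1}\le\rho_j$ and the definition of $\rho_j$. For line \eqref{eq:c3}, recall that $\mathcal B$ left phase $j-1$ only because some prefix of $J$ had optimal cost greater than $\lambda_{j-1}$. Thus $\lambda_j<16\Opt(J)\le32\Opt(I)$.

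Finally, $S=O(\log m)$, and $\log(1+\varepsilon/5)\ge\frac15\log(1+\varepsilon)$ by concavity. This gives the asymptotic bound on $H$.
\end{proof}

Taking $c_i=1$ and $\varepsilon=1$ in Theorem \ref{thm:main} answers Question \ref{q:main}. We close by showing that the factor $1/\varepsilon$ is needed when $\varepsilon$ is small, even on a line and even with randomization.

\begin{theorem}\label{thm:lower}
Let $0<\varepsilon\le1/3$ and $m\ge2$, and let $K=\min\{m,\lfloor1/\varepsilon\rfloor-1\}$. Every randomized algorithm has competitive ratio at least $(K-1)/2$ against an oblivious adversary on the real line.
\end{theorem}

\begin{proof}
Give every garage capacity $c=\lfloor1/\varepsilon\rfloor$, so that the algorithm has $c+1$ spaces per garage. Put garages at $1,2,\dots,K$, and put any remaining garages beyond $3K$. First, $c$ cars arrive at each of the points $\frac32,\frac52,\dots,K-\frac12$. Then a fair coin decides whether $c$ more cars arrive at $1$ or at $K$. In either case the optimal cost is $\frac12$.

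If one of the first cars parks beyond $3K$, the cost already exceeds $(K-1)/2$. Otherwise, just before the last $c$ cars arrive, the first $K$ garages have $K(c+1)-(K-1)c=c+K<2c$ vacant spaces. So fewer than $c$ of these vacancies lie strictly to the left of $(K+1)/2$, or fewer than $c$ lie strictly to its right. With probability at least $\frac12$ the last cars arrive on such a side, and then one of them drives at least $(K-1)/2$. The expected cost is therefore at least $(K-1)/4$ on one of the two sequences.
\end{proof}

\end{document}
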